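# Two spectrograms approximate the Wigner function to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller proved that a signed combination of $\binom{N+d-1}{d}$ Hermite spectrograms reproduces quantum expectation values in $d$ dimensions up to $O(\varepsilon^N)$. The absolute values of its coefficients also sum to $\binom{N+d-1}{d}$. We construct one fixed difference of two spectrograms that is accurate to all orders, and whose coefficients have absolute sum arbitrarily close to $1$. It is exact for all polynomial observables and for observables of bandwidth up to a constant times $\varepsilon^{-1/2}$. It is exponentially accurate for analytic observables. We also determine the optimal trade-off between negativity and bandwidth to leading order, uniformly in the dimension. Two spectrograms attain it.

## 1. Introduction

### 1.1 Setting

For $\varepsilon>0$ and a unit vector $\psi\in L^2(\mathbb R^d)$, the Wigner function is
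$$W_\psi(q,p)=(2\pi\varepsilon)^{-d}\int e^{ip\cdot y/\varepsilon}\,\psi(q-\tfrac y2)\,\overline{\psi(q+\tfrac y2)}\,dy .$$
It satisfies $\langle\psi,\mathrm{op}(a)\psi\rangle=\int aW_\psi$, where $\mathrm{op}$ is Weyl quantization, but it generally takes negative values.

A *window* is a unit vector $\phi\in L^2(\mathbb R^d)$. Put $\phi^\varepsilon(x)=\varepsilon^{-d/4}\phi(x/\sqrt\varepsilon)$. The *spectrogram* $S^\phi_\psi=W_\psi*W_{\phi^\varepsilon}$ is a probability density [F]. A *combination* is a map
$$\psi\mapsto\nu_\psi=\sum_j c_jS_\psi^{\phi_j},\qquad c_j\in\mathbb R,\quad \sum_j|c_j|<\infty,\quad\sum_jc_j=1,$$
whose windows and coefficients do not depend on $\psi$.

Its *negative weight* is $\delta=\sum_{c_j<0}|c_j|$, so its *total weight* is $\sum|c_j|=1+2\delta$. This quantity governs Monte Carlo sampling. Choosing the $j$th spectrogram with probability proportional to $|c_j|$ gives an unbiased estimator of $\int a\nu_\psi$ with variance at most $(1+2\delta)^2\|a\|_\infty^2$.

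We measure accuracy and regularity by
$$\mathcal E(a)=\sup_{\psi\in\mathcal S,\ \|\psi\|=1}\Big|\int aW_\psi-\int a\nu_\psi\Big|,\qquad |a|_n=\max_{|\alpha|=n}\|\partial^\alpha a\|_\infty .$$
For Schwartz $a$, the supremum may equally be taken over all unit vectors in $L^2$.

A combination is *$r$-exact* if, for every $\psi$, the Fourier transforms of $\nu_\psi$ and $W_\psi$ agree on the cube $[-r/\sqrt\varepsilon,r/\sqrt\varepsilon]^{2d}$. By scaling, this property does not depend on $\varepsilon$.

### 1.2 Previous results

Let $\varphi_\alpha$ denote the Hermite functions. The Husimi function $S^{\varphi_0}_\psi$ has error $O(\varepsilon)$. Keller, Lasser and Ohsawa [KLO] obtained $O(\varepsilon^2)$ with $d+1$ spectrograms. Keller [K, Theorem 1] proved that
$$\mu^N_\psi=\sum_{j<N}\frac{(-\varepsilon\Delta/4)^j}{j!}S^{\varphi_0}_\psi=\sum_{j<N}(-1)^j\Bigg[\sum_{l=j}^{N-1}2^{-l}\binom{l+d-1}{j+d-1}\Bigg]\sum_{|\alpha|=j}S^{\varphi_\alpha}_\psi$$
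has error $O(\varepsilon^N)$. The constant depends on derivatives of $a$ of order $2N$ and higher, and the error vanishes for polynomials of degree less than $2N$. Keller and Luef [KL] gave off-diagonal and polyanalytic Toeplitz versions, with the same windows, coefficients and order. To my knowledge, these are the best results available.

The density $\mu^N_\psi$ uses $\binom{N+d-1}{d}$ spectrograms. Its total weight is the same number, because
$$\sum_{j\le l}\binom{l+d-1}{j+d-1}\binom{j+d-1}{d-1}=2^l\binom{l+d-1}{d-1}.$$
For example, $d=30$ and $N=4$ give $5456$.

Smoothing kernels whose Fourier transform equals $1$ near the origin are a known way of removing bias. Kozek and Riedel [KR] use them to estimate Wigner–Ville spectra. The Fourier transform of their minimum-variance kernel is discontinuous, so that kernel is not an absolutely summable combination of spectrograms.

### 1.3 New results

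For $\delta\ge0$, write
$$\ell=\frac2d\log(1+2\delta).$$
If $a$ is bounded and holomorphic on the tube $\{z\in\mathbb C^{2d}:\sum_j|\mathrm{Im}\,z_j|<\sigma\}$, let $\|a\|_\sigma$ be its supremum norm there.

**Theorem 1.** *There is an absolute constant $C_0\ge1$ with the following property. Let $d\ge1$ and $\delta>0$, and define $r>0$ by*
$$r^2=\frac{\ell}{1+C_0\ell}.$$
*There are orthonormal $\phi_+,\phi_-\in\mathcal S(\mathbb R^d)$ and $\delta'\in(0,\delta]$, depending only on $d$ and $\delta$, such that*
$$\nu_\psi=(1+\delta')S_\psi^{\phi_+}-\delta'S_\psi^{\phi_-}$$
*is $r$-exact. For all $0<\varepsilon\le1$ it has the following properties.*

**(a)** *If $a\in\mathcal S'$ and $\operatorname{supp}\hat a\subset[-r/\sqrt\varepsilon,r/\sqrt\varepsilon]^{2d}$, then $\mathcal E(a)=0$. In particular, $\mathcal E(a)=0$ for every polynomial.*

**(b)** *For every integer $n>d$ and every $a\in C^n$ with $|a|_n<\infty$,*
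$$\mathcal E(a)\le C_{n,d}\;\delta\,(\varepsilon/r^2)^{n/2}\,|a|_n .$$
*For $2\le n\le d$ and $a\in C^{d+1}$, the same holds with the extra term $C_d\,\varepsilon^{(d+1)/2}|a|_{d+1}$ on the right.*

**(c)** *For $0<\sigma'<\sigma$,*
$$\mathcal E(a)\le C_{d,\sigma,\sigma'}(1+\delta)\,e^{-\sigma' r/\sqrt\varepsilon}\,\|a\|_\sigma .$$

Taking $n=2N$ gives Keller's error bound for every $N$ at once, with the same two windows and total weight at most $1+2\delta$. When $2N>d$, no derivatives beyond order $2N$ are needed. For $\delta\le1$ we have $r^2\asymp\delta/d$, and the main term in (b) is $C_{N,d}\,\delta^{1-N}\varepsilon^N|a|_{2N}$.

The next theorem gives matching lower bounds. It allows infinitely many windows, which may depend on $\varepsilon$.

**Theorem 2.** *Consider any combination of negative weight at most $\delta$. For every $s>0$ with $s^2\le\pi/2$, there is a plane wave $a(z)=e^{i\xi\cdot z/\sqrt\varepsilon}$ with $\xi\in\{-s,s\}^{2d}$ such that*
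$$\mathcal E(a)\ge1-\frac{1+2\delta}{(1+\sin s^2)^{d/2}}.\tag{1}$$
*This has the following consequences.*

**(a)** *If $\ell<\log2$ and the combination is $r$-exact, then $r^2\le\arcsin(e^\ell-1)$.*

**(b)** *If $0<\delta\le1/10$, some plane wave satisfies $\mathcal E(a)\ge\delta\big(\frac{d\varepsilon}{16\delta}\big)^{n/2}|a|_n$ for all $n$.*

**(c)** *If $\ell<\log 2$ and $\arcsin(e^\ell-1)<s^2\le\pi/2$, some plane wave satisfies $\mathcal E(a)\ge c\,e^{-\sigma s/\sqrt\varepsilon}\|a\|_\sigma$, where $c=c(d,\delta,s)>0$.*

**(d)** *If $\delta=0$ and $\varepsilon\le1$, some plane wave with frequency in $\{-1,1\}^{2d}$ has $\mathcal E(a)\ge\varepsilon/4$.*

By (d), one spectrogram cannot go beyond first order, so two is the minimum number. By (b), the factor $\delta^{1-N}\varepsilon^N$ is optimal. By (a), the supremum $r_*$ of the attainable bandwidths satisfies
$$r_*^2=\ell+O(\ell^2)\qquad(\ell\to0),$$
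with an absolute implied constant, whether one allows two spectrograms or infinitely many. This covers both $\delta\to0$ and $d\to\infty$ with $\delta$ fixed. By (c), the exponent in Theorem 1(c) is asymptotically sharp in the same regime.

One can keep Keller's Hermite windows by using a rapidly convergent series.

**Corollary 3.** *For every $d\geq 1$ and $\delta>0$ there is a rapidly decreasing real sequence $(\beta_j)$ such that*
$$\sum_{j\ge0}\beta_j\sum_{|\alpha|=j}S^{\varphi_\alpha}_\psi$$
*is a combination of negative weight at most $\delta$ and satisfies Theorem 1(a)–(c), with $r$ replaced by $r/\sqrt{2d}$.*

The main tool is Lemma 4: every smooth function on a small rectangle is exactly the cross-ambiguity function of two Schwartz functions.

## 2. Preliminaries

The dilation $\psi\mapsto\psi^\varepsilon$ reduces all statements to $\varepsilon=1$, with $a$ replaced by $a(\sqrt\varepsilon\,\cdot)$. **We take $\varepsilon=1$ unless $\varepsilon$ appears explicitly.** Inner products are antilinear in the first argument. We write $\hat f(\xi)=\int e^{-i\xi\cdot z}f(z)\,dz$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The standard facts in this section can be found in [F].

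For $\xi=(\omega,t)$, let $\rho(\xi)=\mathrm{op}(e^{i\xi\cdot z})$ and $J\xi=(t,-\omega)$. Then $\rho(\xi)$ is unitary, and
$$\rho(\xi)f(x)=e^{i\omega\cdot(x+t/2)}f(x+t),\qquad \rho(\xi)\rho(\xi')=e^{\frac i2J\xi\cdot\xi'}\rho(\xi+\xi').\tag{2}$$
The cross-ambiguity function is
$$A(g,f)(\omega,t)=\langle g,\rho(\omega,t)f\rangle=e^{i\omega\cdot t/2}\int\overline{g(x)}f(x+t)e^{i\omega\cdot x}dx.\tag{3}$$
The map $A:\mathcal S\times\mathcal S\to\mathcal S$ is continuous. Moreover,
$$A_\phi(\xi):=A(\phi,\phi)(\xi)=\int e^{i\xi\cdot z}W_\phi(z)\,dz.$$
For the Gaussian, $A_{\varphi_0}(\xi)=e^{-|\xi|^2/4}$ and $\gamma(z):=W_{\varphi_0}(z)=\pi^{-d}e^{-|z|^2}$.

Let $T_z=\rho(Jz)$ be translation by $z$ in phase space. By (2),
$$A(T_zu,T_wu)(\xi)=e^{\frac i2Jw\cdot z}\,e^{\frac i2\xi\cdot(z+w)}A_u\big(\xi+J(w-z)\big).\tag{4}$$

The *multiplier* of a combination is $m=\sum c_jA_{\phi_j}$. It satisfies
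$$\int e^{i\xi\cdot z}\nu_\psi(z)\,dz=m(\xi)A_\psi(\xi).\tag{5}$$
Hence a combination is $r$-exact if and only if $m=1$ on $[-r,r]^{2d}$.

## 3. Proof of Theorem 2

We use a Harper-type operator. The argument is closely related to the uncertainty relation of Massar and Spindel [MS].

First let $d=1$. Put $X=sx$ and $Y=-is\,\partial_x$, and define the self-adjoint operator
$$K=\frac14\sum_{\xi\in\{-s,s\}^2}\rho(\xi).$$
Expanding sines and cosines into exponentials and using (2) gives
$$\cos X\cos Y+\cos Y\cos X=2\cos(s^2/2)K,\qquad[\sin X,\sin Y]=2i\sin(s^2/2)K.$$
For a unit vector $\phi$, Cauchy–Schwarz yields
$$2\cos(s^2/2)\,|\langle\phi,K\phi\rangle|\le\|(\cos X)\phi\|^2+\|(\cos Y)\phi\|^2,$$
$$2\sin(s^2/2)\,|\langle\phi,K\phi\rangle|\le\|(\sin X)\phi\|^2+\|(\sin Y)\phi\|^2.$$
The right sides sum to $2$. Therefore
$$\|K\|\le\big(\cos(s^2/2)+\sin(s^2/2)\big)^{-1}=(1+\sin s^2)^{-1/2}.$$

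In dimension $d$, the average of $\rho(\xi)$ over $\{-s,s\}^{2d}$ is $K^{\otimes d}$. The average of $m$ over these vertices is $\sum c_j\langle\phi_j,K^{\otimes d}\phi_j\rangle$. So at some vertex,
$$\mathrm{Re}\,m(\xi)\le(1+2\delta)(1+\sin s^2)^{-d/2}.$$
A unitary operator has numerical radius $1$, so $\sup_\psi|A_\psi(\xi)|=1$. By (5), the corresponding plane wave has $\mathcal E(a)=|1-m(\xi)|$. This proves (1).

For general $\varepsilon$, this plane wave has $|a|_n=(s^2/\varepsilon)^{n/2}$ and $\|a\|_\sigma=e^{\sigma s/\sqrt\varepsilon}$. The right side of (1) is positive when $1+\sin s^2>e^\ell$. This gives (a) and (c).

For (b), choose $s$ by
$$\sin s^2=(1+4\delta)^{2/d}-1\le\frac{8\delta+16\delta^2}{d}\le \frac{9.6\,\delta}{d}<1.$$
Then $s^2\le\frac\pi2\sin s^2\le16\delta/d$, and (1) gives $\mathcal E(a)\ge2\delta/(1+4\delta)\ge\delta$.

For (d), take $s^2=\varepsilon$. The function $1-(1+\sin\varepsilon)^{-1/2}$ is concave on $[0,1]$, vanishes at $0$, and exceeds $1/4$ at $1$. ∎

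## 4. Prescribing a cross-ambiguity function

In this section $d=1$, and all constants $C$ are absolute.

**Lemma 4.** *Let $L\ge4$, $x_0\in\mathbb R$ and $F\in C_c^\infty\big((-\frac\pi L,\frac\pi L)\times(-1,1)\big)$. There are $f,g\in\mathcal S(\mathbb R)$, supported in $x_0+L\mathbb Z+[-2,2]$, such that*
$$A(g,f)=F\ \text{ on }[-\tfrac\pi L,\tfrac\pi L]\times[-1,1],\qquad\|f\|^2=\|g\|^2\le CL\|F\|_{C^6}.$$

The use of a pulse train comes from Kailath's method of identifying operators with band-limited symbols; see [KP]. We make the train smooth and rapidly decreasing by a factorization in the spirit of Dixmier and Malliavin [DM].

*Proof.* Assume $F\ne0$ and put $\Lambda=\|F\|_{C^6}$. The norms $\|u\|_{(n)}=\|(x^2-\partial_x^2)^nu\|$ define the topology of $\mathcal S(\mathbb R)$. By Cauchy–Schwarz,
$$\|u\|_{(n)}^2\le\|u\|\,\|u\|_{(2n)}.\tag{6}$$

Define $B\in\mathcal S(\mathbb R^2)$ by
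$$e^{-i\omega t/2}F(\omega,t)=\iint B(q,p)e^{i(\omega q+tp)}\,dq\,dp.\tag{7}$$
The function $\beta(p)=\sup_q\langle q\rangle^2|B(q,p)|$ is rapidly decreasing. Since $F$ is supported in $[-1,1]^2$, integration by parts gives $\beta(p)\le C\Lambda\langle p\rangle^{-4}$.

*Step 1: the pulse.* Fix $v_0\in C_c^\infty(-\frac12,\frac12)$ with $\hat v_0\ge0$ everywhere and $\hat v_0\ge1$ on $[-1,1]$. A multiple of the convolution square of an even nonnegative bump will do. Set
$$v(y)=v_0(y)\sum_{l\in\mathbb Z}b_le^{ily},\qquad b_l=\sup_{|p-l|\le1}\sqrt{\beta(p)}.$$
Then $v\in C_c^\infty(-\frac12,\frac12)$, and
$$\hat v(p)=\sum_lb_l\hat v_0(p-l)\ge\sqrt{\beta(p)},\qquad\|v\|\le C\sqrt\Lambda.$$

*Step 2: deconvolution.* Define
$$H(q,y)=\int\frac{B(q,p)}{\hat v(p)}e^{-ipy}\,dp,$$
where the quotient is taken to be $0$ when $\beta(p)=0$. Since $\|B(\cdot,p)\|\le C\beta(p)$, inequality (6) gives
$$\big\|B(\cdot,p)/\hat v(p)\big\|_{(n)}\le C\|B(\cdot,p)\|_{(2n)}^{1/2}.$$
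The right side is rapidly decreasing in $p$. Hence $H$ is smooth, and all its derivatives decrease rapidly in $q$, uniformly in $y$. Also,
$$|H(q,y)|\le\langle q\rangle^{-2}\int\sqrt\beta\le C\sqrt\Lambda\,\langle q\rangle^{-2}.\tag{8}$$
The support condition on $F$ implies
$$\int H(q,y)e^{i\omega q}dq=0\qquad\text{for }|\omega|\ge\pi/L.\tag{9}$$

*Step 3: the two trains.* Fix $\theta\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac32,\frac32]$. Put
$$x_j=x_0+jL,\qquad h_j(y)=L\,\theta(y)H(x_j+y,y).$$
Summing over those $j\in\mathbb Z$ with $h_j\ne0$, define
$$f(x)=\sum_j\|h_j\|^{1/2}v(x-x_j),\qquad\overline{g(x)}=\sum_j\|h_j\|^{-1/2}h_j(x-x_j).$$
Every Schwartz seminorm of $h_j$ is rapidly decreasing in $j$. By (6), the same holds for $\|h_j\|^{-1/2}h_j$. Thus $f,g\in\mathcal S$. The terms of each sum have disjoint supports, so (8) gives
$$\|f\|\,\|g\|=\|v\|\sum_j\|h_j\|\le CL\Lambda.$$

*Step 4: verification.* Let $|t|\le1$ and $|\omega|\le\pi/L$. The function $v(\cdot+t-x_j)$ is supported in $x_j+[-\frac32,\frac32]$. It meets only the $j$th term of $g$, and only where the cutoff $\theta$ equals $1$. By (3),
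$$e^{-i\omega t/2}A(g,f)(\omega,t)=\int v(y+t)\Big[L\sum_{j\in\mathbb Z}H(x_j+y,y)e^{i\omega(x_j+y)}\Big]dy.$$
Apply Poisson summation for fixed $y$. By (9), the terms at frequencies $\omega+2\pi l/L$ with $l\ne0$ vanish. So the bracket equals $\int H(q,y)e^{i\omega q}dq$.

Since $\int v(y+t)e^{-ipy}dy=e^{itp}\hat v(p)$, the whole expression equals (7). Finally, replace $(f,g)$ by $(cf,g/c)$, with $c>0$ chosen to equalize the norms. ∎

## 5. Construction of the two windows

Lemma 4 already gives pairs with $A(g,f)=1$ near the origin. To obtain the optimal weight, we first build an approximate solution from coherent states. We then use the lemma only to remove a very small error.

**Proposition 5.** *There are absolute constants $r_0,C_1>0$ such that, for $0<r\le r_0$, there exist $f,g\in\mathcal S(\mathbb R)$ with*
$$A(g,f)=1\ \text{ on }[-r,r]^2,\qquad\|f\|^2=\|g\|^2\le\exp(r^2/2+C_1r^4).$$

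*Proof.* As $r\to0$, call a quantity *moderate* if it is $O(r^{-M})$ for some $M$, and *negligible* if it is $O(r^M)$ for every $M$. Put
$$\eta=r^3,\qquad s=r+2\eta,\qquad L=\pi/s,\qquad I=[-r-\eta,r+\eta].$$
Take $r$ so small that $L>12$.

*Step 1: a periodic extension of $e^{|\xi|^2/4}$.* We use the device from M. Riesz's proof of Bernstein's inequality. The $2s$-periodic function equal to $\omega^2$ on $[-s,s]$ is
$$P_0(\omega)=\frac{s^2}3+\sum_{j\ne0}\frac{2s^2(-1)^j}{\pi^2j^2}e^{ijL\omega}.$$
The absolute values of its Fourier coefficients sum to $s^2$.

Let $\chi_\eta$ be the rescaling to $[-\eta,\eta]$ of a fixed smooth even probability density supported in $[-1,1]$. Set
$$P=P_0*\chi_\eta-\int y^2\chi_\eta(y)\,dy.$$
Then $P(\omega)=\omega^2$ on $I$. The subtracted constant lies in $[0,s^2/3]$, so the Fourier coefficients of $P$ still have absolute sum at most $s^2$.

Define
$$E(\omega,t)=e^{(P(\omega)+P(t))/4},\qquad E(\xi)=\sum_{\lambda\in L\mathbb Z^2}E_\lambda e^{i\lambda\cdot\xi}.$$
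Absolutely convergent Fourier series form a Banach algebra. Hence
$$E(\xi)=e^{|\xi|^2/4}\ \text{ on }I^2,\qquad\sum_\lambda|E_\lambda|\le e^{s^2/2}.\tag{10}$$

Choose $\tau_\lambda\in\mathbb C$ with $\tau_\lambda^2=E_\lambda$. Each norm $\|E\|_{C^n}$ is moderate, and $|E_\lambda|\le C_n\|E\|_{C^n}\langle\lambda\rangle^{-n}$. Thus $(\tau_\lambda)$ is rapidly decreasing, and $\sum|\tau_\lambda|\langle\lambda\rangle^6$ is moderate.

*Step 2: an approximate solution.* Fix $\zeta\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$, and let $u(x)=\zeta(x/L)\varphi_0(x)$. Every Schwartz seminorm of $u-\varphi_0$ is negligible. The same therefore holds for $A_u-e^{-|\xi|^2/4}$. Define
$$f_1=\sum_\lambda\tau_\lambda T_\lambda u,\qquad g_1=\sum_\lambda\overline{\tau_\lambda}\,T_\lambda u.$$
These are Schwartz functions supported in $L\mathbb Z+[-L/4,L/4]$.

Expand $A(g_1,f_1)$ using (4). The diagonal terms sum to $E\,A_u$. For distinct lattice points $\lambda,\mu$ and $\xi\in I^2$, we have $|\xi+J(\lambda-\mu)|\ge L/2$. So the sum of the off-diagonal terms has $C^6(I^2)$ norm at most
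$$C\Big(\sum_\lambda|\tau_\lambda|\langle\lambda\rangle^6\Big)^2\max_{|\alpha|\le6}\ \sup_{|\xi|\ge L/2}|\partial^\alpha A_u(\xi)|,$$
which is negligible. By (10),
$$\|1-A(g_1,f_1)\|_{C^6(I^2)}\ \text{ is negligible}.\tag{11}$$
The same expansion, applied to $A_{f_1}(0)$ and $A_{g_1}(0)$, gives
$$\|f_1\|^2,\ \|g_1\|^2\le e^{s^2/2}+\text{a negligible term}.\tag{12}$$

*Step 3: exact correction.* Choose a smooth cutoff supported in $I^2$, equal to $1$ on $[-r,r]^2$, with $C^6$ norm $O(\eta^{-6})$. Let $F$ be its product with $1-A(g_1,f_1)$. By (11), $\|F\|_{C^6}$ is negligible.

Since $r+\eta<s=\pi/L<1$, Lemma 4 applies with $x_0=L/2$. It gives $f_2,g_2$ of negligible $L^2$ norm, supported in $L/2+L\mathbb Z+[-2,2]$, with $A(g_2,f_2)=F$ on $[-r,r]^2$.

These supports are at distance at least $L/4-2>1$ from those of $f_1$ and $g_1$. By (3), the mixed terms $A(g_1,f_2)$ and $A(g_2,f_1)$ vanish for $|t|\le1$. Hence $f=f_1+f_2$ and $g=g_1+g_2$ satisfy $A(g,f)=1$ on $[-r,r]^2$.

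The norm bound follows from (12) and $s^2=r^2+O(r^4)$, after equalizing the two norms. ∎

**The windows of Theorem 1.** Let $C_0=\max(1,2C_1,r_0^{-2})$ and $r^2=\ell/(1+C_0\ell)$. Then
$$r\le\min(1,r_0),\qquad r^2+2C_1r^4\le\ell\le4\delta.\tag{13}$$
Take $f,g$ from Proposition 5, and put $\mathbf f=f^{\otimes d}$ and $\mathbf g=g^{\otimes d}$. Then $A(\mathbf g,\mathbf f)=1$ on $[-r,r]^{2d}$. The same holds for $A(\mathbf f,\mathbf g)(\xi)=\overline{A(\mathbf g,\mathbf f)(-\xi)}$. In particular $\langle\mathbf g,\mathbf f\rangle=1$, and
$$1\le M:=\|\mathbf f\|^2=\|\mathbf g\|^2\le e^{d\ell/2}=1+2\delta.$$

The functions $u_\pm=(\mathbf f\pm\mathbf g)/2$ are orthogonal, with $\|u_\pm\|^2=(M\pm1)/2$. Moreover,
$$A_{u_+}-A_{u_-}=\tfrac12\big(A(\mathbf g,\mathbf f)+A(\mathbf f,\mathbf g)\big)=1\quad\text{on }[-r,r]^{2d}.$$
If $M=1$, a single spectrogram would be $r$-exact, contradicting Theorem 2(a). So $\delta'=(M-1)/2$ lies in $(0,\delta]$. With $\phi_\pm=u_\pm/\|u_\pm\|$, the combination in Theorem 1 is $r$-exact.

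## 6. Error estimates

Write
$$\mathcal N(c)=\sup_{\psi\in\mathcal S,\ \|\psi\|=1}\Big|\int cW_\psi\Big|.$$
We need a version of the Calderón–Vaillancourt theorem. We include a proof to make the number of derivatives explicit.

**Lemma 6.** *For $c\in C^{d+1}(\mathbb R^{2d})$, we have $\mathcal N(c)\le C_d(|c|_0+|c|_{d+1})$.*

*Proof.* Let $\Lambda=|c|_0+|c|_{d+1}<\infty$. By interpolation, all intermediate derivatives are $O(\Lambda)$.

The map $\psi\mapsto(2\pi)^{-d/2}\langle T_z\varphi_0,\psi\rangle$ is an isometry into $L^2(\mathbb R^{2d})$. It therefore suffices to bound the integral operator with kernel
$$Q(z,w)=\langle T_z\varphi_0,\mathrm{op}(c)T_w\varphi_0\rangle.$$
Put $y=(z+w)/2$ and $v=z-w$. By (4),
$$|Q(z,w)|=\Big|\int c(x)\gamma(x-y)e^{-iJv\cdot x}dx\Big|.$$
Plancherel's theorem then gives
$$\sup_y\int|Q(y+\tfrac v2,y-\tfrac v2)|^2\langle v\rangle^{2d+2}dv\le C\Lambda^2.$$

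For $j\ge0$, let $Q_j$ be the part of $Q$ where $2^j\le\langle z-w\rangle<2^{j+1}$. Tile $\mathbb R^{2d}$ by cubes of side $2^{j+1}$. Then $Q_j$ connects each cube to at most $3^{2d}$ cubes. Each block has squared Hilbert–Schmidt norm at most $C2^{2dj}2^{-(2d+2)j}\Lambda^2$. So the operator with kernel $Q_j$ has norm at most $C2^{-j}\Lambda$. Summing over $j$ finishes the proof. ∎

By (13), the following proposition completes the proof of Theorem 1. Its constants do not depend on the windows.

**Proposition 7.** *Suppose a combination has a Schwartz multiplier, has negative weight at most $\delta$, and is $r$-exact, where $0<r\le1$ and $r^2\le4\delta$. Then it satisfies Theorem 1(a)–(c).*

*Proof.* Let $k(z)=\sum c_jW_{\phi_j}(-z)$. Then $\hat k=m$, so $k\in\mathcal S$, and
$$\mathcal E(a)=\mathcal N(a-k*a).$$
Because spectrograms are probability densities,
$$\mathcal N(\gamma*c)\le|c|_0,\qquad\mathcal N(k*c)\le(1+2\delta)|c|_0.\tag{14}$$

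**(a)** The function $1-m$ vanishes with all its derivatives on the closed cube $[-r,r]^{2d}$. If $\hat a$ is supported there, then $(1-m)\hat a=0$ by [H, Theorem 2.3.3]. Thus $a=k*a$.

**(b)** Here constants depend only on $n$ and $d$. Put $\Lambda=r^{-n}|a|_n$.

Fix $\Phi\in\mathcal S$ with $\hat\Phi$ supported in $(-1,1)^{2d}$ and equal to $1$ near $0$. Let $\Phi_r=r^{2d}\Phi(r\,\cdot)$ and $b=a-\Phi_r*a$. Since $k*\Phi_r=\Phi_r$, we have $a-k*a=b-k*b$. All moments of $\Phi$ of positive order vanish, so Taylor's formula gives
$$|b|_j\le Cr^j\Lambda\qquad(0\le j\le n).\tag{15}$$
Also $|b|_{d+1}\le C_d|a|_{d+1}$.

Put $h=\gamma*k$ and decompose
$$b-k*b=(b-\gamma*b)+k*(\gamma*\gamma*b-b)+\gamma*(b-h*b).$$
The kernels $\gamma$ and $\gamma*\gamma$ are even and have integral $1$. So $|b-\gamma*b|_0$ and $|b-\gamma*\gamma*b|_0$ are at most $C|b|_2$. Lemma 6, (14) and (15) now give
$$\mathcal E(a)\le C(1+\delta)r^2\Lambda+C_d|b|_{d+1}+|b-h*b|_0.\tag{16}$$

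It remains to estimate the last term. The function $h$ is a linear combination of probability densities with coefficients $c_j$. Thus $\int h=1$, and its negative part satisfies $\int h_-\le\delta$. On $[-r,r]^{2d}$ we have $\hat h(\xi)=e^{-|\xi|^2/4}$. In particular, $\int h(w)\sin(rw_j)\,dw=0$ for each $j$. Therefore
$$(b-h*b)(z)=\int h(w)\Big[b(z)-b(z-w)-\sum_{j=1}^{2d}\partial_jb(z)\frac{\sin rw_j}r\Big]dw.$$

By (15), the bracket is bounded in modulus by $C\Lambda\min(1,r^2|w|^2)$. For $r|w|\le1$ this follows from Taylor's formula, and for $r|w|>1$ from bounding each term separately. Furthermore,
$$\min(1,r^2|w|^2)\le C\,\Theta(w),\qquad\Theta(w)=\sum_{j=1}^{2d}\Big(1-\frac{\sin rw_j}{rw_j}\Big)\in[0,4d].$$
Using $|h|=h+2h_-$ and the formula for $\hat h$, we get
$$\int|h|\,\Theta\le2d\cdot\frac1{2r}\int_{-r}^r(1-e^{-y^2/4})\,dy+8d\delta\le\frac{dr^2}6+8d\delta.$$

Since $r^2\le\min(1,4\delta)$, inequality (16) becomes
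$$\mathcal E(a)\le C\delta\Lambda+C_d|b|_{d+1}.$$
If $n>d$, then (15) gives $|b|_{d+1}\le Cr^{d+1}\Lambda\le C\delta\Lambda$. Otherwise use $|b|_{d+1}\le C_d|a|_{d+1}$. Replacing $a$ by $a(\sqrt\varepsilon\,\cdot)$ proves (b).

**(c)** We keep $\varepsilon\le1$ explicit and put $R=r/\sqrt\varepsilon$. Constants now depend on $d,\sigma,\sigma'$. By Lemma 6 and (14), every $b\in C^{d+1}$ satisfies
$$\mathcal E(b)\le C(1+\delta)\big(|b|_0+|b|_{d+1}\big).\tag{17}$$
If $R\le1$, apply this to $b=a$ and use Cauchy's estimates.

Suppose $R>1$. Let $\tau=(\sigma+\sigma')/2$, and fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\sigma'/\tau,\sigma'/\tau]$. Write $D_j=-i\partial_j$ and $P_j=\chi(D_j/R)$. The operators $P_j$ are bounded on $L^\infty$, uniformly in $R$.

The function
$$n_R(y)=\frac{1-\chi(y/R)}{\cosh\tau y}$$
has $H^1(\mathbb R)$ norm at most $Ce^{-\sigma'R}$. Hence its inverse Fourier transform has $L^1$ norm at most $Ce^{-\sigma'R}$. With $e_j$ the $j$th coordinate vector,
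$$(1-P_j)a=\tfrac12\,n_R(D_j)\big[a(\cdot+i\tau e_j)+a(\cdot-i\tau e_j)\big].$$
To see this, prove it first for $e^{-\kappa z_j^2}a$ by shifting the contour in the Fourier transform in $z_j$. Then let $\kappa\downarrow0$ by dominated convergence.

Now set
$$b=a-P_1\cdots P_{2d}\,a=\sum_jP_1\cdots P_{j-1}(1-P_j)a.$$
Applying the identity above to $a$ and its derivatives, and using Cauchy's estimates, gives
$$|b|_0+|b|_{d+1}\le Ce^{-\sigma'R}\|a\|_\sigma.$$
The Fourier transform of $a-b$ is supported in $[-R,R]^{2d}$. So $\mathcal E(a)=\mathcal E(b)$ by part (a), and (17) finishes the proof. ∎

## 7. Proof of Corollary 3

With the windows of Theorem 1, let
$$G=(1+\delta')|\phi_+\rangle\langle\phi_+|-\delta'|\phi_-\rangle\langle\phi_-|,$$
so that $m(\xi)=\operatorname{tr}(G\rho(\xi))$.

The group $U(d)$ acts orthogonally on $\mathbb R^{2d}\cong\mathbb C^d$. It has a unitary representation $\pi$ on $L^2(\mathbb R^d)$ with $W_{\pi(U)\phi}=W_\phi\circ U^{-1}$. Under the Bargmann transform, $\pi$ is the natural action on entire functions [F, Chapter 4]. The space $\mathcal H_j=\operatorname{span}\{\varphi_\alpha:|\alpha|=j\}$ corresponds to the homogeneous polynomials of degree $j$. These spaces are irreducible and pairwise inequivalent.

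Let $\Pi_j$ be the orthogonal projection onto $\mathcal H_j$. By Schur's lemma,
$$\int_{U(d)}\pi(U)G\pi(U)^*\,dU=\sum_j\beta_j\Pi_j,\qquad\beta_j\dim\mathcal H_j=(1+\delta')\|\Pi_j\phi_+\|^2-\delta'\|\Pi_j\phi_-\|^2.$$
The $\beta_j$ decrease rapidly because $\phi_\pm\in\mathcal S$. The corresponding Hermite series has coefficient sum $1$ and negative weight at most $\delta'$.

Its multiplier is the $U(d)$-average of $m$. This is a Schwartz function equal to $1$ on the Euclidean ball of radius $r$. So the combination is $(r/\sqrt{2d})$-exact, and Proposition 7 applies. ∎

## 8. Remarks

1. No finite combination of Hermite spectrograms is $r$-exact for any $r>0$, since its multiplier is a polynomial times a Gaussian. The series in Corollary 3 is therefore necessarily infinite.

2. The constants in Theorem 1(b) and (c) depend on $d$. If $a(z)=\int e^{i\xi\cdot z}d\mu(\xi)$ for a finite measure $\mu$, then (5) gives an explicit bound in every dimension:
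$$\mathcal E(a)\le2(1+\delta)\,|\mu|\big(\{\xi:|\xi|_\infty>r/\sqrt\varepsilon\}\big).$$

3. The windows are less localized than Hermite functions, and the variance bound in §1.1 concerns bounded observables. No claim is made here about the cost of drawing a sample from $S^{\phi_\pm}_\psi$.
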